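\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{pf}{\noindent{\it Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Normal forms of hexagonal cubic ODEs\\ via roots and critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent By a theorem of Agafonov, a cubic implicit ODE with a
hexagonal web of solutions has one of five local normal forms,
provided a standard regularity condition holds. We give a short
proof, for both analytic and smooth equations. One computation at a
fold point determines how the integrating factor of the web behaves
along the discriminant. At a cusp point the three first integrals
then turn out to be either the roots of a cubic or the differences of
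the critical values of a quartic. The coefficients of this polynomial
are the normalizing coordinates. The only non-elementary tool is the
Division Theorem.
\end{abstract}

\section{Introduction}
Let
\begin{equation}\label{ode}
F(x,y,p):=p^3+a(x,y)p^2+b(x,y)p+c(x,y)=0,\qquad p=\frac{dy}{dx},
\end{equation}
be an implicit ODE with $C^\infty$ or real analytic coefficients. We
write $M$ for the surface $F=0$ in $\mathbb R^2\times\mathbb
P^1(\mathbb R)$ and $\pi:M\to\mathbb R^2$ for its projection. The set
$C=\{F=F_p=0\}$ is the {\it criminant} and $\Delta=\pi(C)$ is the {\it
discriminant curve}. The criminant is {\it Legendrian} if it is
everywhere tangent to the contact planes $dy-p\,dx=0$. The {\it
regularity condition} at a point $m\in C$ is
\begin{equation}\label{reg}
{\rm rank}\,((x,y,p)\mapsto(F,F_p))|_m=2.
\end{equation}
Two equations are {\it equivalent} if a local diffeomorphism of the
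plane, acting on points and directions, carries one surface to the
other. On the open set $U$ where (\ref{ode}) has three distinct real
roots $p_1,p_2,p_3$, the solutions form a 3-web.

\begin{definition}\label{hex}
The web of solutions is hexagonal if $U\neq\emptyset$ and, near each
point of $U$, some diffeomorphism takes it to three families of
parallel lines.
\end{definition}

Equivalently, the three foliations have local first integrals with
nonzero differentials and zero sum. Our proof is modelled on the shape
of these integrals in the following examples.

\begin{example}\label{ex1}{\rm
The solutions of the Clairaut equation $p^3+px-y=0$ are the lines
$y=ux+u^3$. So the first integrals are the {\it roots} of the cubic
$u^3+xu-y$, and their sum is zero.}
\end{example}

\begin{example}\label{ex2}{\rm
The roots $p_i$ of $p^3+2xp+y=0$ are the critical points of the
quartic $p^4/4+xp^2+yp$. Its critical values $f_i$ satisfy
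$df_i=p_i^2dx+p_i\,dy$. As $p_1+p_2+p_3=0$, we get
$$
d(f_2-f_3)=(p_2-p_3)(dy-p_1dx),
$$
and cyclically. So the first integrals are the {\it differences of
critical values}.}
\end{example}

\begin{example}{\rm
We regard a quadratic equation as a cubic one with the third root
$p=\infty$, that is, we add the lines $x={\rm const}$ to its
solutions. Then $p^2=y$ has the first integrals $x$ and $x\pm2\sqrt
y$, the equation $p^2=x$ has $x^{3/2}$ and $y\pm\frac23x^{3/2}$, and
$p(p+1)=0$ has $x$, $y$ and $x+y$. Each triple is linearly dependent,
so the three webs are hexagonal.}
\end{example}

Agafonov proved that under the regularity condition there are no
other local models.

\begin{theorem}[Agafonov \cite{A}]\label{main}
Suppose the roots of (\ref{ode}) at $z_0=(x_0,y_0)$ are real, $p_0$ is
one of highest multiplicity, and $m=(x_0,y_0,p_0)$. Suppose the web of
solutions is hexagonal and (\ref{reg}) holds if $m\in C$. Then exactly
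one of the following five cases occurs.
$$
\begin{array}{rll}
{\rm i)}&p^3+2xp+y=0:&\mbox{$p_0$ is triple, $C$ is transverse to the contact planes}\\
&&\mbox{in a punctured neighborhood of $m$;}\\
{\rm ii)}&p^3+px-y=0:&\mbox{$p_0$ is triple, $C$ is Legendrian near $m$;}\\
{\rm iii)}&p^2=y:&\mbox{$p_0$ is double, $C$ is Legendrian near $m$;}\\
{\rm iv)}&p^2=x:&\mbox{$p_0$ is double, $C$ is transverse to the contact plane at $m$;}\\
{\rm v)}&p(p+1)=0:&\mbox{the roots at $z_0$ are pairwise distinct.}
\end{array}
$$
If $a,b,c$ are real analytic, an analytic diffeomorphism germ $(\mathbb
R^2,z_0)\to(\mathbb R^2,0)$ takes (\ref{ode}) to the indicated normal
form. If they are $C^\infty$, a $C^\infty$ diffeomorphism germ does so
in cases {\rm ii)--v)}. In case {\rm i)} such a germ takes (\ref{ode})
to an equation that agrees with the normal form wherever the latter
has three real roots.
\end{theorem}

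The choice of $m$ in the first sentence is implicit in \cite{A}: no
normal form in the list describes a simple root $p_0$ accompanied by a
complex pair, or by a double root on which no condition is imposed.
The further hypothesis $dF|_m\ne0$ of \cite{A} follows from the
others. The two cubic forms had been conjectured by Nakai (see
\cite{A,N}).

The proof in \cite{A} is the only earlier one we know; the later paper
\cite{Ag}, for instance, relies on it. At a fold it goes through the
normal forms of quadratic ODEs and their symmetry pseudogroups. At a
cusp it uses the explicit second order PDE for zero curvature and
lifts the web to the plane of roots. There it builds a $\mathbb
D_3$-equivariant diffeomorphism, in case i) by solving an equivariant
homotopy equation, and lowers it by the theorem on smooth invariants
of finite groups.

None of these steps is needed here. In Section \ref{factor} we show
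that the integrating factor of the web is smooth up to the
discriminant curve, apart from an explicit factor. In Section
\ref{forms} we use it to produce, for the given equation, the cubic of
Example \ref{ex1} or the quartic of Example \ref{ex2}. The main device
is the integral (\ref{gen}). The same two constructions, one degree
lower, handle the folds.

Several ingredients are known, although we prove all that we use. The
forms $\sigma_i$ and $\gamma$ below go back to Blaschke \cite{B} and
appear in \cite{A}. The tangency alternative in Lemma \ref{fold} is
contained in \cite{A}, and for holomorphic webs it is a case of a
criterion of Mar\'{\i}n and Pereira \cite[Theorem 1]{MP}. The form
$(dy-p\,dx)/F_p$ is H\'enaut's normalization \cite{H}, and working with
a first integral on $M$ is usual for equations of Clairaut type
\cite{HIIY}. Example \ref{ex2} is the $A_3$ case of the construction of
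hexagonal webs from canonical coordinates on Frobenius manifolds in
\cite{Af}; see also \cite{Ns} for webs arising from deformations of
singularities. The function (\ref{gen}) is a generating family in the
sense of \cite{AGV}. Lemma \ref{lev} is Levinson's theorem \cite{L},
with the standard proof of the versality theorem \cite{Ma}.

\section{Integrating factor near the discriminant}\label{factor}

In Sections \ref{factor} and \ref{forms} the hypotheses of Theorem
\ref{main} hold and $p_0$ has multiplicity $n=2$ (a {\it fold point})
or $n=3$ (a {\it cusp point}). All objects are germs at $m$ or $z_0$.
``Smooth'' means $C^\infty$ or real analytic, according to the class
of $a,b,c$. An object given on $U$ is called smooth only if it extends
smoothly to a whole neighborhood of $z_0$. We write $F\sim G$ if $F$
is $G$ times a smooth function not vanishing at $m$.

We use the Division Theorem of Weierstrass and Malgrange
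\cite[Chapter IV]{GG}. {\it Let $G(z,t)$ be a smooth germ at
$0\in\mathbb R^d\times\mathbb R$ such that $G(0,t)$ has a zero of
order exactly $n$. Then each smooth germ can be written as
$qG+\sum_{j<n}r_j(z)t^j$ with smooth $q,r_j$. In particular, $G$ is a
nonvanishing smooth multiple of a polynomial
$t^n+a_1(z)t^{n-1}+\dots+a_n(z)$ with smooth $a_j$ and $a_j(0)=0$.}

Condition (\ref{reg}) survives multiplication of $F$ by a nonvanishing
function and passage to coordinates $(x,y,t)$. So if $F\sim
t^n+a_1t^{n-1}+\dots+a_n$, where $t(m)=0$ and $a_j(z_0)=0$, it says
that at $z_0$
\begin{equation}\label{reg2}
da_2\ne0\quad(n=2),\qquad\qquad da_2\wedge da_3\ne0\quad(n=3).
\end{equation}
At a fold point we split off the simple root $r$:
\begin{equation}\label{foldform}
F=(p-r)\big((p-s)^2-\delta\big),\qquad r\ne s,\qquad d\delta\ne0,
\qquad U=\{\delta>0\}.
\end{equation}
Here $r,s,\delta$ are smooth functions of $x,y$, and we put $p_1=r$,
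$p_{2,3}=s\pm\sqrt\delta$. At a cusp point we put $t=p+a/3$ and get
\begin{equation}\label{cuspform}
F=t^3+At+B,\qquad dA\wedge dB\ne0,\qquad U=\{4A^3+27B^2<0\}.
\end{equation}

In both cases {\it a smooth 1-form that is closed on $U$ equals on $U$
the differential of a smooth function vanishing at $z_0$}. To see
this, take coordinates centered at $z_0$ whose first one is $\delta$,
or take $(A,B)$. Integrate the form along the first axis and then
parallel to the second. If the path ends in $U$, its second segment
lies in $U$, so the usual proof of the Poincar\'e lemma applies.

Put $V_q=\partial_x+q\,\partial_y$ and $D=\prod_{i<j}(p_i-p_j)^2$. For
cyclic permutations $(i,j,k)$ of $(1,2,3)$ define on $U$
$$
\sigma_i=(p_j-p_k)(dy-p_i\,dx).
$$
Up to a factor, $\sigma_1+\sigma_2+\sigma_3=0$ is the only linear
relation between these forms. Hence local first integrals with zero
sum have differentials $\rho\sigma_i$ with a common factor $\rho\ne0$.
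A form $e\,(dy-p_i\,dx)$ is closed iff $e_x+(ep_i)_y=0$. Therefore the
forms $\rho\sigma_i$ are closed iff $\gamma=-d\ln|\rho|$ satisfies
\begin{equation}\label{gamma}
\gamma(V_{p_i})=V_{p_i}\ln|p_j-p_k|+\partial_yp_i,\qquad i=1,2,3.
\end{equation}
These equations determine $\gamma$. Thus $\gamma$ is a closed form on
all of $U$, independent of the numbering of the roots. We now find its
poles.

\subsection{The case of a fold point}

\begin{lemma}\label{fold}
At a fold point $F_y(m)\ne0$, and one of the following holds.
\begin{itemize}
\item[{\rm(L)}] $\Delta$ is tangent to the direction of the double
root, $C$ is Legendrian, $F_x+pF_y=0$ on $C$, and $\gamma-dD/(2D)$ is
smooth.
\item[{\rm(T)}] $\Delta$ is tangent to the direction of the simple
root, $C$ is transverse to the contact planes at all its fold points,
and $\gamma$ is smooth.
\end{itemize}
\end{lemma}

\begin{pf}
For the roots $r$ and $s+w$, where $w=\pm\sqrt\delta$, equations
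(\ref{gamma}) read
$$
\gamma(V_r)=\frac{V_r\delta}{2\delta}+r_y,\qquad
\gamma(V_s)+w\gamma(\partial_y)=V_{s+w}\ln|s-r-w|+\partial_y(s+w).
$$
We have $dw=d\delta/(2w)$ and $(s-r-w)^{-1}=(s-r+w)/((s-r)^2-\delta)$.
So the right side of the second equation is $h_0/w+h_1$, with smooth
$h_0,h_1$ independent of the sign of $w$. Averaging over the two signs
shows that $\gamma(V_s)=h_1$ is smooth. Hence
$$
\gamma=\frac{V_r\delta}{2\delta}\,\theta+\mbox{a smooth form},
\qquad\mbox{where }\ \theta(V_r)=1,\ \ \theta(V_s)=0,
$$
and
$$
0=2\delta^2\,d\gamma(V_r,V_s)=V_r\delta\cdot V_s\delta+O(\delta).
$$
As $d\delta\ne0$, one of $V_r\delta$, $V_s\delta$ has no zeros near
$z_0$. The other vanishes on $\Delta=\{\delta=0\}$ and so is divisible
by $\delta$. If this is $V_r\delta$, then $\gamma$ is smooth. If it is
$V_s\delta$, then $\gamma-d\delta/(2\delta)$ takes smooth values on
$V_r$ and $V_s$. Since $D=4\delta((r-s)^2-\delta)^2$, the form
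$\gamma-dD/(2D)$ is then smooth.

In either case $\Delta$ is not vertical, so
$F_y(m)=(r-s)\delta_y\ne0$. Finally, on $C=\{\delta=0,\ p=s\}$ we have
$F_x+pF_y=(r-s)V_s\delta$, and $C$ is tangent to the contact plane
exactly where $V_s\delta=0$.
\end{pf}

\subsection{The case of a cusp point}

\begin{lemma}\label{cusp}
The conclusions of Lemma \ref{fold} also hold at a cusp point.
\end{lemma}

\begin{pf}
The curve $\Delta$ is $(A,B)=(-3t^2,2t^3)$, and it is tangent to the
nonzero vector $v(t)=-\partial_A+t\,\partial_B$. For $t\ne0$ the double
root is $t-a/3$, the simple root is $-2t-a/3$, and Lemma \ref{fold}
applies. It gives
$$
\ell(t):=dy(v)+\frac a3\,dx(v)=\varepsilon\,t\,dx(v),
$$
where $\varepsilon$ is constant on each of the branches $t>0$ and
$t<0$, equal to $1$ in case (L) and to $-2$ in case (T). The function
$\ell$ is smooth and $\ell(0)=0$. As $v(0)\ne0$, this forces
$dx(v(0))\ne0$, that is, $F_y(m)=B_y(z_0)\ne0$. Moreover
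$\varepsilon=\ell'(0)/dx(v(0))$ on both branches, so they are of the
same type.

Let $\alpha$ be $\gamma-dD/(2D)$ or $\gamma$, according to this type.
It remains to show that $\alpha$ is smooth at $z_0$. By (\ref{gamma})
and implicit differentiation of the roots, for some $N$ the
coefficients of $D^N\alpha$ are polynomials in $p_1,p_2,p_3$ with
smooth coefficients. Averaging over the numberings of the roots makes
these polynomials symmetric. So $D^N\alpha$ is smooth.

Suppose $N\ge1$. By Lemma \ref{fold}, each coefficient $g$ of
$D^N\alpha$ vanishes on $\Delta$. Divide it by $D=-4A^3-27B^2$:
$$
g=qD+g_1(A)B+g_0(A).
$$
For each $A<0$ the remainder has two distinct zeros $B$, so
$g_0=g_1=0$ for $A<0$. Thus $g=qD$ on $U$, and $D^{N-1}\alpha$ is
smooth. After $N$ steps we find that $\alpha$ is smooth.
\end{pf}

\begin{proposition}\label{mu}
At a fold or cusp point there is a smooth function $\mu$ with
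$\mu(z_0)\ne0$ such that the forms $\mu\sigma_i/\sqrt D$ in case
{\rm(L)}, and the forms $\mu\sigma_i$ in case {\rm(T)}, are closed on
$U$.
\end{proposition}

\begin{pf}
The smooth form $\gamma-dD/(2D)$, respectively $\gamma$, is closed on
$U$. So it equals $dh$ on $U$ for a smooth $h$. Take $\mu=e^{-h}$.
\end{pf}

\section{Normal forms for fold and cusp points}\label{forms}

In each case we construct coordinates $X,Y$ centered at $z_0$, and we
write $P=dY/dX$. Since $F_y(m)\ne0$, the surface $M$ is a graph
$y=\varphi(x,p)$ near $m$.

\subsection{Legendrian criminant: roots}

Assume (L) and consider on $M$ the form $\nu=\mu\,(dy-p\,dx)/F_p$. Its
three branches $\nu_i$ over $U$ are the forms $\mu\sigma_i/\sqrt D$, up
to a common sign. So they are closed and $\nu_1+\nu_2+\nu_3=0$.

\begin{lemma}\label{u}
Near $m$ there is a smooth function $u(x,p)$ on $M$, constant along
the integral curves of $\nu=0$, such that $u(m)=0$, $u_p(m)\ne0$, and
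$du=\nu$ over $U$.
\end{lemma}

\begin{pf}
By (\ref{reg}), the function $F_p|_M$ has nonzero differential, and its
zero set is $C$. Hence $F_x+pF_y=gF_p$ on $M$ with $g$ smooth. The
identity $dF|_M=0$ now gives
$$
\nu=-\frac{\mu}{F_y}\,(dp+g\,dx).
$$
Thus $\nu$ is smooth and $\nu(\partial_p)\ne0$. Near a fold point all
of $M$ lies over $\overline U$, so $\nu$ is closed and we take its
primitive.

Near a cusp point $A,t$ are coordinates on $M$. If $t$ is a root of
(\ref{cuspform}), the other two solve $\tau^2+t\tau+t^2+A=0$. Therefore
\begin{equation}\label{xi}
\pi^{-1}(\overline U)=\{\xi\le0\},\qquad \xi:=4A+3t^2.
\end{equation}
Choose a first integral $I$ of $\nu=0$ with $I(m)=0$ and $dI\ne0$. At
$m$ the form $d\xi=4\,dA$ is nonzero and annihilates $\partial_p$, so
$I,\xi$ are coordinates on $M$. Write $\nu=e(I,\xi)\,dI$. For $\xi\le0$
this form is closed, so $e(I,\xi)=e(I,0)$ there. Take
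$u=\int_0^Ie(\tau,0)\,d\tau$.
\end{pf}

Now $(x,y,u(x,p))$ are coordinates near $m$, and the Division Theorem
replaces $F$ by a polynomial of degree $n$ in $u$.

\begin{proposition}\label{Lfold}
At a fold point of type {\rm(L)} there are coordinates in which
$U=\{Y>0\}$, and on $U$ the root $p_1$ gives $dX=0$ while $p_2,p_3$
give $P^2=Y$.
\end{proposition}

\begin{pf}
Write $F\sim(u-X)^2-4Y$. Then $U=\{Y>0\}$, and $dY\ne0$ by
(\ref{reg2}). The branches $X\pm2\sqrt Y$ of $u$ are first integrals
for $p_2,p_3$, and $2\,dX=\nu_2+\nu_3=-\nu_1$ on $U$. So at $z_0$ the
form $dX$ is a nonzero multiple of $dy-r\,dx$. As $Y$ vanishes on
$\Delta$, the form $dY$ is a multiple of $dy-s\,dx$ there. Hence $X,Y$
are coordinates.
\end{pf}

\begin{proposition}\label{Lcusp}
At a cusp point of type {\rm(L)} equation (\ref{ode}) is equivalent to
$P^3+PX-Y=0$ in a whole neighborhood of $z_0$.
\end{proposition}

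\begin{pf}
Write $F\sim u^3+Zu^2+Xu-Y$. By (\ref{reg2}), $X,Y$ are coordinates. On
$U$ we have $dZ=-\nu_1-\nu_2-\nu_3=0$, so $Z=0$ on $\overline U$. In
the analytic case $Z\equiv0$, and $M$ is the surface
\begin{equation}\label{clairaut}
u^3+Xu-Y=0.
\end{equation}
Along a curve $u={\rm const}$ this gives $dY=u\,dX$. Hence $P=u$ on
$M\setminus C$, and on $M$ by continuity, as required.

In the $C^\infty$ case we absorb the term $Zu^2$ into $Y$. At a point
$(A,B)\ne(0,0)$ outside $U$, the cubic (\ref{cuspform}) has exactly one
simple real root $t(A,B)$. By (\ref{xi}) it satisfies $4A+3t^2\ge0$.
Together with $B=-t(t^2+A)$ and $|t|\le1$ this gives
$$
F_p=3t^2+A\ \ge\ t^2+|A|\ \ge\ \max(|A|,|B|).
$$
By implicit differentiation, each derivative of $t(A,B)$ is therefore
bounded by a negative power of the distance to $z_0$.

Let $H=0$ on $\overline U$, and let $H=Zu^2$ elsewhere, with $u$ taken
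at the root $t(A,B)$. Since $Z=0$ on $\overline U$ and a simple root
continues smoothly across $\Delta$, the function $H$ is smooth away
from $z_0$. Since $Z$ is flat at $z_0$, all derivatives of $H$ tend to
zero there. So $H$ is smooth and flat at $z_0$, and $H\circ\pi=Zu^2$ on
$M$. Replacing $Y$ by $Y-H$ we obtain (\ref{clairaut}) and conclude as
before.
\end{pf}

\subsection{Non-Legendrian criminant: critical values}

Assume (T). Put $\beta(x,p)=p\,\mu(x,\varphi(x,p))$ and
\begin{equation}\label{gen}
f(x,y,p)=\int_{p_0}^{p}\beta_p(x,\tau)\,\big(y-\varphi(x,\tau)\big)\,d\tau .
\end{equation}
As $\varphi_p(x_0,p_0)=0$, we have $\beta_p(x_0,p_0)=\mu(z_0)\ne0$.
Hence $f_p\sim F$, and the critical points of $f(x,y,\cdot)$ are those
roots $p_i$ that are close to $p_0$. Let $f_i=f(x,y,p_i)$ be the
critical values.

\begin{lemma}\label{crit}
On $U$ we have $d(f_2-f_3)=\mu\sigma_1$. At a cusp point the cyclic
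permutations of this identity hold as well.
\end{lemma}

\begin{pf}
At a cusp point number the roots so that $p_1<p_2<p_3$. The difference
$f_2-f_3$ is the integral (\ref{gen}) taken from $p_3$ to $p_2$. The
integrand vanishes at both limits, so differentiation produces no
boundary terms:
$$
\partial_y(f_2-f_3)=\beta(x,p_2)-\beta(x,p_3)=(p_2-p_3)\,\mu(x,y),
\qquad \partial_x(f_2-f_3)=O(p_2-p_3).
$$
Thus $d(f_2-f_3)-\mu\sigma_1=e\,dx$ with $e=O(p_2-p_3)$. This form is
closed, so $e$ is constant on vertical segments in $U$.

Each point of $U$ lies on such a segment with $p_2=p_3$ at one end. At
a fold point this follows from $\delta_y\ne0$. At a cusp point
$\varphi_{ppp}\ne0$, so the equation $\varphi(x,p)=y$ has three roots
exactly when $\varphi(x,\cdot)$ has two critical points and $y$ lies
between the two critical values. At one end of this interval $p_2=p_3$,
and at the other $p_1=p_2$.

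Hence $e=0$. At a cusp point the other end gives
$d(f_1-f_2)=\mu\sigma_3$ in the same way, and the third identity
follows from $\sigma_1+\sigma_2+\sigma_3=0$.
\end{pf}

Critical values do not depend on the coordinate used in place of $p$.
The following classical lemma lets us make $f$ a polynomial.

\begin{lemma}\label{lev}
Let $f(z,t)$ be a smooth germ at $0\in\mathbb R^2\times\mathbb R$ such
that $f(0,t)$ has a zero of order exactly $n+1$. Then there are smooth
coordinates $(z,T)$ centered at $0$ and smooth functions $\Lambda_j(z)$
with $\Lambda_j(0)=0$ such that, for one choice of sign,
$$
\pm f=\frac{T^{n+1}}{n+1}+\sum_{j=0}^{n-1}\Lambda_j(z)\,T^j .
$$
\end{lemma}

\begin{pf}
Changing $t$ and the sign of $f$, assume $f(0,t)=t^{n+1}/(n+1)$.
Introduce parameters $\lambda_0,\dots,\lambda_{n-1}$ and put
$G(z,\lambda,t)=f(z,t)+\sum\lambda_jt^j$. Division by $G_t$ gives
$G_{z_1}=qG_t+\sum r_j(z,\lambda)t^j$. So $G$ is constant along the
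field
$$
\partial_{z_1}-q\,\partial_t-\sum r_j(z,\lambda)\,\partial_{\lambda_j},
$$
whose $z$- and $\lambda$-components do not depend on $t$. Follow this
field until $z_1=0$, and then the analogous field for $z_2$ until
$z_2=0$. This yields
$G(z,\lambda,t)=G(0,\Lambda(z,\lambda),T(z,\lambda,t))$ with smooth
$\Lambda,T$, where $\Lambda=\lambda$ and $T=t$ for $z=0$. Now set
$\lambda=0$.
\end{pf}

We apply the lemma to (\ref{gen}). Replacing $\mu$ by $-\mu$ if
necessary, we may take the sign to be $+$.

\begin{proposition}\label{Tfold}
At a fold point of type {\rm(T)} there are coordinates in which
$U=\{X>0\}$, and on $U$ the root $p_1$ gives $dX=0$ while $p_2,p_3$
give $P^2=X$.
\end{proposition}

\begin{pf}
Write $f=T^3/3-XT+Z$. Then $F\sim T^2-X$, so $U=\{X>0\}$, and $dX\ne0$
by (\ref{reg2}). The critical values are $Z\pm\frac23X^{3/2}$, and
Lemma \ref{crit} gives $\mu\sigma_1=\pm2\sqrt X\,dX$. The form
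$$
\tfrac12\,\mu(\sigma_3-\sigma_2)=\mu\big((r-s)(dy-s\,dx)-\delta\,dx\big)
$$
is smooth and closed on $U$, so on $U$ it equals $dY$ for a smooth $Y$
with $Y(z_0)=0$. At $z_0$ the form $dY$ is a nonzero multiple of
$dy-s\,dx$. As $X$ vanishes on $\Delta$, the form $dX$ is a multiple of
$dy-r\,dx$ there. Hence $X,Y$ are coordinates. Since
$\sigma_2+\sigma_3=-\sigma_1$, the forms $\mu\sigma_3$ and
$-\mu\sigma_2$ are $dY\mp\sqrt X\,dX$ and $dY\pm\sqrt X\,dX$.
\end{pf}

\begin{proposition}\label{Tcusp}
At a cusp point of type {\rm(T)} there are coordinates in which
(\ref{ode}) agrees with $P^3+2XP+Y=0$ wherever the latter has three
real roots. In the analytic case they agree in a whole neighborhood of
$z_0$.
\end{proposition}

\begin{pf}
Write $f=T^4/4+XT^2+YT+Z$. Then $F\sim T^3+2XT+Y$. So $X,Y$ are
coordinates by (\ref{reg2}), and $U$ is exactly the set where this
cubic has three distinct real roots $T_i$. By Lemma \ref{crit} and the
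computation in Example \ref{ex2},
$$
\mu\sigma_i=d(f_j-f_k)=(T_j-T_k)(dY-T_i\,dX).
$$
Thus on $U$ the slopes $P$ of the web are the roots $T_i$. By
continuity the triple root at $z_0$ is $P=0$, so the transformed
equation can again be written as a monic cubic with smooth
coefficients. These coefficients are $0,\,2X,\,Y$ on $\overline U$, and
hence everywhere if they are analytic.
\end{pf}

\section{Proof of the classification theorem}

If the roots at $z_0$ are distinct, Definition \ref{hex} and a linear
change of coordinates give the form v). Otherwise $m$ is a fold or a
cusp point, and by Lemmas \ref{fold} and \ref{cusp} it is of type (L)
or (T). So the five cases are exhaustive, and clearly they exclude each
other. Propositions \ref{Tcusp} and \ref{Lcusp} settle cases i) and
ii).

Propositions \ref{Lfold} and \ref{Tfold} give the forms iii) and iv)
over $U$, and by continuity over $\overline U$, which is the half-plane
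$Y\ge0$ or $X\ge0$. Outside $\overline U$ only the root $r$ is real. It
defines a smooth direction field near $z_0$, spanned by $\partial_Y$ on
$\overline U$. Let $\tilde X$ be the first integral of this field that
equals $X$ on the line $Y=0$. For either half-plane $\tilde X=X$ on
$\overline U$. So passing to the coordinates $(\tilde X,Y)$ changes
nothing over $\overline U$, and the root $r$ now gives $d\tilde X=0$
everywhere. This proves iii) and iv) in a whole neighborhood of $z_0$.
\hfill$\Box$

\section{Concluding remarks}

\noindent$\bullet$ {\bf The curvature equation.} The condition
$d\gamma=0$ never has to be written out in terms of $a,b,c$. Its
leading pole at a fold point gives the alternative between (L) and (T).
The identity $\ell=\varepsilon t\,dx(v)$ in Lemma \ref{cusp} then yields
two facts that \cite{A} obtains from separate Taylor expansions: the
direction of $\Delta$ at the cusp, and the impossibility of a
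Legendrian branch meeting a non-Legendrian one.

\medskip
\noindent$\bullet$ {\bf The smooth case i).} The restriction to the
domain with three real roots is the same as in the theorem of \cite{A}.
A remark in that paper sketches how to remove it under a stronger
hypothesis, namely that the curvature also vanishes where two roots are
complex. We have not considered this variant.

\end{document}
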